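\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\CH}{\mathcal{H}^{p,q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short existence proof for sums of $p$-Laplacians]
{A short existence proof for scalar field equations with several $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pomponio and Watanabe on positive radial solutions of
\[
-\Delta_p u-\beta\Delta_q u=g(u)\ \hbox{ in }\RN,\qquad u(x)\to0\ \hbox{ as }|x|\to+\infty,
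\]
with $1<p<q$, $p<N$ and $g$ of Berestycki-Lions type. The classical Mountain Pass Theorem is applied on a ball whose radius is a penalized unknown, and the limit is taken by the Arzel\`a-Ascoli theorem. One argument covers zero mass, positive mass and the approximations of the Born-Infeld operator. We also show that strict positivity in the zero mass case requires a lower bound on $g$, which is only implicit in the original paper.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quasilinear problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta_p u-\beta\Delta_q u=g(u) & \hbox{in }\RN,\\
u(x)\to0 & \hbox{as }|x|\to+\infty,
\end{cases}
\end{equation}
with $N\ge3$, $\beta>0$, $1<p<q$ and $p<N$. No upper bound is imposed on $q$.

For the Laplacian, Berestycki and Lions \cite{BL} found a solution under nearly optimal conditions on $g$, by minimizing under a constraint and removing the Lagrange multiplier with a dilation (see \cite{Al} for a short variant). The multiplier cannot be removed when the operator is not homogeneous. Motivated by the Taylor expansion of the Born-Infeld operator, Pomponio and Watanabe \cite{PW} nevertheless solved \eqref{P} for general $g$. Their proof combines embedding theorems for an energy space on $\RN$, the monotonicity trick \cite{J99}, the compactness lemma of Strauss \cite{St}, Moser iteration and $C^{1,\sigma}$ regularity, a Pohozaev identity for $C^1$ solutions, and the Harnack inequality. Later work includes \cite{Am}, on the positive mass case with $q\le N$, and \cite{MNS}, on sums of two powers with $q<N$.

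The main alternative to the monotonicity trick is due to Jeanjean \cite{J97} and to Hirata, Ikoma and Tanaka \cite{HIT}: one adds a dilation parameter $\theta$ to the action $I$ and studies $I(v(e^{-\theta}\,\cdot))$. It was carried over to non-homogeneous operators in \cite{ADP} and by Mederski and Pomponio \cite{MP}, whose argument is the closest to the present one. There one compares two minimax levels, localizes a Palais-Smale sequence near $\theta=0$ by Ekeland's principle, and then proves convergence of the nonlinear terms and of the gradients on $\RN$, separately for zero and for positive mass.

Our aim is a proof that needs none of these steps. Apart from elementary facts on Sobolev spaces, it uses only the Mountain Pass Theorem. It rests on two observations.
\begin{itemize}
\item On a ball, and with $g$ truncated, the \emph{penalized} functional $I(v(e^{-\theta}\,\cdot))+\theta^2$ satisfies the ordinary Palais-Smale condition. A single identity, \eqref{eq:key}, bounds its Palais-Smale sequences and also bounds its mountain pass points independently of the ball and of the truncation.
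\item The maximum $M$ of the resulting solution satisfies $M^{m^*-1}\le C\max_{[0,M]}g$ for every $m\in[p,q]$ with $m<N$, where $m^*=\frac{mN}{N-m}$. One value of $m$ excludes vanishing, and another removes the truncation.
\end{itemize}
I have not found these two steps in the literature. The other ingredients are known. Besides the dilation parameter, they are the approximation by balls \cite{BLloc}, the radial decay estimate \cite{St,BL}, and the integrated radial equation with its energy function (see \cite{FLS,MP}). The positivity criterion below is a radial version of the one in \cite{V,PS}.

\medskip
We now state the assumptions, which are those of \cite{PW}. If $q<N$, let $q^*=\frac{qN}{N-q}$. If $q\ge N$, let $q^*$ be any number larger than $\max\{q,p^*\}$. In the \emph{zero mass case} we suppose:
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*]
\item\label{g1} $g\in C(\R,\R)$ and $g=0$ on $(-\infty,0]$;
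\item\label{g2} $-\infty\le\limsup_{s\to0^+}g(s)/s^{p^*-1}\le0$;
\item\label{g3} $-\infty\le\limsup_{s\to+\infty}g(s)/s^{q^*-1}\le0$;
\item\label{g4} $G(\zeta)>0$ for some $\zeta>0$, where $G(s)=\int_0^sg(t)\,dt$.
\end{enumerate}
In \cite{PW}, \eqref{g2} is written for all exponents in $[p,p^*]$, which is equivalent. Let $\CH_0$ be the completion of $C_0^\infty(\RN)$ in the norm $\|\nabla u\|_p+\|\nabla u\|_q$.

\begin{theorem}\label{thm:zero}
Assume \eqref{g1}-\eqref{g4}. Then \eqref{P} has a nontrivial radial solution $u\ge0$ in $\CH_0\cap C^{1,\sigma}_{\rm loc}(\RN)\cap L^\infty(\RN)$, with $\sigma=1/p$. It is positive everywhere provided that
\begin{equation}\label{eq:V}
\int_0^1\frac{ds}{\Gamma(s)^{1/p}}=+\infty,\qquad\hbox{where }\ \Gamma(s)=\max_{[0,s]}(-G)\ \hbox{ and }\ 1/0=+\infty.
\end{equation}
\end{theorem}

Condition \eqref{eq:V} holds if $G(s)\ge-Cs^p$ for small $s>0$. It does not appear in \cite[Theorem 1.1]{PW}, but it holds whenever the action is finite on $\CH_0$, as the proof given there requires. Without a condition of this kind the positivity assertion is false: for $N=3$, $p=2$, $q=4$, the function $g(s)=s_+^2-\sqrt{s_+}$ satisfies \eqref{g1}-\eqref{g4}, and \eqref{P} has no positive radial $C^1$ solution. Both facts are proved in Remark \ref{rem:sharp}.

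In the \emph{positive mass case}, \eqref{g2} is replaced by
\begin{enumerate}[label=(g\arabic*'),ref=g\arabic*',start=2]
\item\label{g2'} for some $\ell\in[p,p^*)$, \ $-\infty<\liminf_{s\to0^+}g(s)/s^{\ell-1}\le\limsup_{s\to0^+}g(s)/s^{\ell-1}<0$.
\end{enumerate}

\begin{theorem}\label{thm:pos}
Under \eqref{g1}, \eqref{g2'}, \eqref{g3} and \eqref{g4}, there is a positive radial solution of \eqref{P} in $C^{1,\sigma}_{\rm loc}(\RN)\cap L^\infty(\RN)$, with $\sigma=1/p$.
\end{theorem}

Theorem \ref{thm:zero} is proved in Sections \ref{se:set} and \ref{se:exi}. The rest of the paper recovers the other existence results of \cite{PW}: radial ground states in Section \ref{se:gs}, the positive mass case in Section \ref{se:pos}, and the approximations of the Born-Infeld equation in Section \ref{se:appr}.

\section{The zero mass case}\label{se:zero}

\subsection{Setting and radial form of the equation}\label{se:set}

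Throughout Section \ref{se:zero}, \eqref{g1}-\eqref{g4} are in force. At no extra cost we treat
\begin{equation}\label{eq:sum}
-\sum_{i=1}^k\beta_i\Delta_{p_i}u=g(u),\qquad p=p_1<\dots<p_k=q,\quad\beta_i>0.
\end{equation}
We set
\[
\phi(t)=\sum_i\beta_i|t|^{p_i-2}t,\qquad
K(u)=\sum_i\beta_i\|\nabla u\|_{p_i}^{p_i},\qquad
I(u)=\sum_i\frac{\beta_i}{p_i}\|\nabla u\|_{p_i}^{p_i}-\int_\RN G(u)\,dx.
\]
The function $\phi$ is an odd increasing homeomorphism of $\R$, and
\begin{equation}\label{eq:phi}
t^{m-1}\le C\phi(t)\qquad\hbox{for }t\ge0,\ m\in[p,q].
\end{equation}
For $n\in\N\cup\{\infty\}$ let $g_n(s)=g(\min\{s,n\})$ and $G_n(s)=\int_0^sg_n$. Thus $g_\infty=g$, and $g_n$ is bounded for finite $n$. We write $B_R=\{|x|<R\}$ for $0<R\le\infty$, and $u(x)=u(r)$, $r=|x|$, for radial functions.

Let $u\in W^{1,q}_{\rm loc}(B_R)$ be radial, with $g_n(u)\in L^1_{\rm loc}(B_R)$. Suppose that it solves \eqref{eq:sum} in $B_R$, with $g_n$ in place of $g$, against radial test functions. Testing with $x\mapsto\int_{|x|}^R\psi$, where $\psi\in C_0^\infty(0,R)$, and using Fubini's theorem, we get
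\begin{equation}\label{eq:ode}
\phi(u'(r))=-r^{1-N}\int_0^rt^{N-1}g_n(u(t))\,dt,\qquad0<r<R.
\end{equation}
The right side is continuous, so $u\in C^1(0,R)$. If $g_n(u)$ is bounded, the right side is $O(r)$, so $u\in C^1[0,R)$ and $u'(0)=0$.

Let $\CR_{n,R}$ be the set of continuous functions $u\not\equiv0$ from $[0,\infty)$ to $[0,\infty)$ which satisfy \eqref{eq:ode}, vanish for $r\ge R$, tend to $0$ at infinity, and have $K(u)<\infty$. Put $\CR=\CR_{\infty,\infty}$.

\emph{Every $u\in\CR$ is a weak solution of \eqref{eq:sum} in $\RN$ and lies in $\CH_0\cap C^{1,1/p}_{\rm loc}\cap L^\infty$.} Indeed, $u$ is bounded, so by \eqref{eq:ode} the function $w=\phi(u')$ satisfies
\begin{equation}\label{eq:w}
w'+\frac{N-1}{r}\,w=-g(u),\qquad\hbox{with }w/r\hbox{ and }w'\hbox{ bounded}.
\end{equation}
Hence the field $\sum_i\beta_i|\nabla u|^{p_i-2}\nabla u=w(r)x/r$ is Lipschitz, with divergence $-g(u)$. On bounded sets $\phi'(t)\ge c|t|^{p-1}$, so $|\phi(t)-\phi(s)|\ge c|t-s|^p$. Thus $u'$ is locally $1/p$-H\"older, and so is $\nabla u=u'(r)x/r$, because $u'(0)=0$. Finally, the compactly supported Lipschitz functions $(u-\varepsilon)_+$ converge to $u$ in the norm of $\CH_0$ as $\varepsilon\to0$, by dominated convergence.

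\subsection{Existence of a positive solution}\label{se:exi}

Fix $n\in\N$. Let $X$ be the space of radial functions in $W_0^{1,q}(B_n)$, extended by zero, with norm $\|\nabla v\|_q$. For $(\theta,v)\in\R\times X$ put $v_\theta=v(e^{-\theta}\,\cdot)$ and
\[
J(\theta,v)=\theta^2+\sum_i\frac{\beta_i}{p_i}e^{(N-p_i)\theta}\|\nabla v\|_{p_i}^{p_i}-e^{N\theta}\int_{B_n}G_n(v)\,dx.
\]
This is $\theta^2$ plus the truncated action of $v_\theta$. It is of class $C^1$, since $g_n$ is bounded and continuous. Differentiation in $\theta$ gives
\begin{equation}\label{eq:key}
NJ-\partial_\theta J=K(v_\theta)+N\theta^2-2\theta\ \ge\ K(v_\theta)+\theta^2-1.
\end{equation}

\begin{lemma}\label{lem:PS}
$J$ satisfies the Palais-Smale condition.
\end{lemma}

\begin{proof}
Let $J(\theta_j,v_j)$ be bounded and $J'(\theta_j,v_j)\to0$. By \eqref{eq:key}, $\theta_j$ is bounded, and then so is $\|\nabla v_j\|_q$. Along a subsequence, $\theta_j\to\theta$, $v_j\rightharpoonup v$ in $X$ and $v_j\to v$ in $L^1$. Let $\Psi(v)$ be the sum over $i$ in the definition of $J(\theta,v)$. Since $\partial_vJ(\theta_j,v_j)[v_j-v]\to0$, $\theta_j\to\theta$ and $g_n$ is bounded, we have $\Psi'(v_j)[v_j-v]\to0$. By convexity, $\limsup\Psi(v_j)\le\Psi(v)$. Each term of $\Psi$ is weakly lower semicontinuous, so $\|\nabla v_j\|_q\to\|\nabla v\|_q$. As $L^q$ is uniformly convex, $v_j\to v$ in $X$.
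\end{proof}

\begin{lemma}\label{lem:ball}
For all large $n\in\N$ there are $R_n<\infty$ and $u_n\in\CR_{n,R_n}$ such that $R_n\to\infty$ and $\sup_nK(u_n)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{g1}, \eqref{g2} and the boundedness of $g_n$, we have $G_n(s)\le C_n|s|^{p^*}$. For $|\theta|\le1$, the Sobolev inequality gives
\[
J(\theta,v)\ge\theta^2+c\|\nabla v\|_q^q+\big(c\|\nabla v\|_p^p-C_n\|\nabla v\|_p^{p^*}\big).
\]
The bracket is nonnegative when $v$ is small in $X$. So $J$ has a positive infimum on every small sphere around $(0,0)$, while $J(0,0)=0$.

Let $z(x)=\zeta\min\{1,(T-|x|)_+\}$. Since $I(z)=-G(\zeta)|B_1|T^N+O(T^{N-1})$, we can fix $T$ with $I(z)<0$. If $n\ge\max\{T,\zeta\}$, then $z\in X$ and $J(0,tz)=I(tz)$ for $t\in[0,1]$. Theorem \ref{thm:MP} yields a critical point $(\theta,v)$ with
\[
0<J(\theta,v)\le c_*:=\max_{t\in[0,1]}I(tz),
\]
and $c_*$ does not depend on $n$. If $v=0$, then $2\theta=\partial_\theta J=0$ and $J=0$. Hence $v\ne0$.

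Put $u_n=v_\theta$ and $R_n=ne^\theta$. By \eqref{eq:key},
\[
K(u_n)+\theta^2\le Nc_*+1,
\]
so $K(u_n)$ is bounded and $R_n\to\infty$. After a change of variables, $\partial_vJ=0$ says that $u_n$ solves the truncated equation against radial functions in $W^{1,q}_0(B_{R_n})$. This gives \eqref{eq:ode}, and testing with $\min\{u_n,0\}$ gives $u_n\ge0$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $u_j\in\CR_{n_j,R_j}$, where $n_j,R_j\to\infty$ (the value $\infty$ is allowed), and let $K(u_j)$ be bounded. Then, along a subsequence, $u_j$ converges uniformly to some $u\in\CR$ with $K(u)\le\liminf K(u_j)$.
\end{lemma}

\begin{proof}
All constants will be independent of $j$. Let $m\in[p,q]$, $m<N$. By \eqref{eq:phi}, $\|\nabla u_j\|_m$ is bounded, so H\"older's inequality gives
\begin{equation}\label{eq:decay}
u_j(r)\le\int_r^\infty|u_j'|\,dt\le C\|\nabla u_j\|_m\Big(\int_r^\infty t^{-\frac{N-1}{m-1}}dt\Big)^{\frac{m-1}m}\le C_0\,r^{-\frac{N-m}m}.
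\end{equation}
Let $M=M_j=\max u_j$ and $\gamma(s)=\max_{[0,s]}g\ge0$. Since $g_{n_j}(u_j)\le\gamma(M)$, \eqref{eq:ode} and \eqref{eq:phi} give
\[
-u_j'(t)\le C\big(\gamma(M)\,t\big)^{\frac1{m-1}}\qquad\hbox{for }t\ne R_j.
\]
Choose $r=(2C_0/M)^{m/(N-m)}$. By \eqref{eq:decay}, $u_j\le M/2$ on $[r,\infty)$, so $u_j$ falls from $M$ to $M/2$ within $[0,r]$. Hence $M/2\le Cr(\gamma(M)r)^{1/(m-1)}$, that is, $M^{m-1}\le C\gamma(M)r^m$. As $r^m=CM^{m-m^*}$, we obtain
\begin{equation}\label{eq:height}
M^{m^*-1}\le C\gamma(M).
\end{equation}
By \eqref{g2} and \eqref{g3}, $\gamma(s)=o(s^{p^*-1})$ as $s\to0$ and $\gamma(s)=o(s^{q^*-1})$ as $s\to\infty$. Apply \eqref{eq:height} first with $m=p$, and then with $m=\frac{Nq^*}{N+q^*}$, for which $p<m\le q$, $m<N$ and $m^*=q^*$. It follows that
\[
0<c\le M_j\le C.
\]

In particular $g_{n_j}(u_j)=g(u_j)$ for large $j$, and $|\phi(u_j'(r))|\le Cr$ by \eqref{eq:ode}. By the Arzel\`a-Ascoli theorem and \eqref{eq:decay}, a subsequence converges uniformly on $[0,\infty)$. The limit $u$ is nonnegative, tends to $0$ at infinity, and has $\max u\ge c$. By \eqref{eq:ode}, $u_j'$ converges locally uniformly as well. Thus $u$ satisfies \eqref{eq:ode} with $n=R=\infty$, and Fatou's lemma gives the bound on $K(u)$.
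\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Lemmas \ref{lem:ball} and \ref{lem:comp}, $\CR\ne\emptyset$. This proves the first assertion.

For positivity, take any $u\in\CR$ and put
\[
H(t)=\sum_i\beta_i\Big(1-\frac1{p_i}\Big)|t|^{p_i}=\int_0^{\phi(t)}\phi^{-1}(y)\,dy,\qquad E=H(u')+G(u).
\]
By the second formula for $H$ and by \eqref{eq:w}, $E$ is $C^1$ on $(0,\infty)$ and
\begin{equation}\label{eq:E}
E'=-\frac{N-1}r\,u'\phi(u')\le0,\qquad\hbox{hence}\quad E\ge0,
\end{equation}
because $u$ and $u'$ tend to $0$ along some sequence $r\to\infty$. As $u'\not\equiv0$, we get $G(u(0))=E(0)>0$, so $u(0)>0$.

Suppose that $u$ has a first zero $\rho>0$. Then $u'(\rho)=0$ and $E(\rho)=0$. For $0<r<\rho$ consider the positive quantities $U(r)=\int_r^\rho|u'|$ and $h(r)=\max_{[r,\rho]}H(u')$. On $[r,\rho]$ we have $-G(u)\le\Gamma(U(r))$ and $u'\phi(u')\le Ch(r)$. Integrating \eqref{eq:E} backwards from $\rho$, we find
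\[
h(r)\le\Gamma(U(r))+Ch(r)\log(\rho/r).
\]
For $r$ close to $\rho$ this gives $0<h\le2\Gamma(U)$, and so $|U'|=|u'|\le C\Gamma(U)^{1/p}$. Therefore $\int_0^{U(r)}\Gamma^{-1/p}\,ds\le C(\rho-r)$, which contradicts \eqref{eq:V}.
\end{proof}

\begin{remark}\label{rem:sharp}
We justify the two claims about \eqref{eq:V} made in the Introduction.

(a) \emph{If $G(u)\in L^1(\RN)$ for all $u\in\CH_0$, then $G(s)\ge-Cs^{p^*}$ near $0$, so \eqref{eq:V} holds.} Otherwise there are $s_j\in(0,1)$ with $2^js_j^{p^*}\le-G(s_j)\le1$. Let $\rho_j=|G(s_j)|^{-1/N}$. Take functions $z_j$ supported in disjoint balls of radius $2\rho_j$, equal to $s_j$ on the concentric balls of radius $\rho_j$, with $|\nabla z_j|\le s_j/\rho_j\le1$. Then
\[
\|\nabla z_j\|_q^q\le\|\nabla z_j\|_p^p\le C\big(s_j^{p^*}\rho_j^N\big)^{p/p^*}\le C2^{-jp/p^*}.
\]
So $u=\sum z_j\in\CH_0$, while each $z_j$ contributes at least $|B_1|$ to $\int|G(u)|\,dx$.

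(b) \emph{If $g\le0$ near $0$ and \eqref{eq:V} fails, then \eqref{P} has no positive radial $C^1$ solution.} This is an instance of the compact support principle \cite{PS}. Such a solution would satisfy \eqref{eq:E}, whose proof did not use $K(u)<\infty$. For large $r$ we would get $H(u')\ge-G(u)=\Gamma(u)>0$. Thus $u'<0$ and $-u'\ge c\,\Gamma(u)^{1/p}$ on some half-line $[r_0,\infty)$. Then $c(r-r_0)\le\int_0^{u(r_0)}\Gamma^{-1/p}\,ds<\infty$ for all $r>r_0$, which is absurd. In the example of the Introduction, $\Gamma(s)^{-1/p}$ is of order $s^{-3/4}$, so \eqref{eq:V} fails.
\end{remark}

\subsection{Radial ground states}\label{se:gs}

Let $\CS$ be the set of radial $u\in\CH_0\setminus\{0\}$ with $g(u)\in L^1_{\rm loc}(\RN)$ which solve \eqref{eq:sum} in the sense of distributions. To minimize $I$ on $\CS$ by means of Lemma \ref{lem:comp}, we need two further facts.

\begin{lemma}\label{lem:poh}
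If $u\in\CR$, then $G(u)\in L^1(\RN)$ and $I(u)=K(u)/N$.
\end{lemma}

\begin{proof}
Computing $(r^NE)'$ from \eqref{eq:E} and integrating, we get
\[
0\le|\partial B_1|\,r^NE(r)=\int_{B_r}\big(NH(u')-(N-1)u'\phi(u')+NG(u)\big)\,dx.
\]
Hence $\int_{B_r}G(u)\,dx$ is bounded below. Since $u$ is bounded, $G(u)_+\le Cu^{p^*}\in L^1(\RN)$, and so $G(u)\in L^1(\RN)$. As $r\to\infty$, the right side tends to $K(u)-NI(u)$. This limit is $0$, because $r^{N-1}E$ is integrable.
\end{proof}

\begin{lemma}\label{lem:SR}
$\CS=\CR$.
\end{lemma}

\begin{proof}
We know that $\CR\subset\CS$. Let $u\in\CS$. Then $K(u)<\infty$ and \eqref{eq:ode} holds with $n=R=\infty$. Also $u\to0$ at infinity, since $u\in L^{p^*}(\RN)$ and $u'\in L^1(1,\infty)$ as in \eqref{eq:decay}.

On a component $(r_1,r_2)$ of $\{r>0:u(r)<0\}$, the function $r^{N-1}\phi(u')$ is constant. The constant is positive because $u\to0$ at $r_2$. So $u$ increases there, which forces $r_1=0$. But then the constant is $0$ by \eqref{eq:ode}. Hence $u\ge0$.

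It remains to show that $u$ is bounded near $0$. Put
\[
m=\frac{Nq^*}{N+q^*},\qquad a=\frac{N-m}m=\frac N{q^*},\qquad\kappa=\frac{q^*-1}{m-1}>1,\qquad\omega(r)=\sup_{0<t\le r}t^a(1+u(t)).
\]
H\"older's inequality gives $u(t)\le u(r)+Ct^{-a}\|\nabla u\|_{L^m(B_r)}$ for $t<r$, whence $\omega(r)\to0$ as $r\to0$. Inserting $g(s)\le C(1+s)^{q^*-1}$ in \eqref{eq:ode}, we get $\phi(-u'(t))\le C\omega(t)^{q^*-1}t^{1-N+a}$. Since $N-1-a=(a+1)(m-1)$, \eqref{eq:phi} yields
\begin{equation}\label{eq:boot}
-u'(t)\le C\omega(t)^\kappa\,t^{-a-1}.
\end{equation}
Integration over $[t,r]$, for $t\le r/2$, gives $\omega(r/2)\le2^{-a}\omega(r)+C\omega(r)^\kappa$. Fix $b\in(a/\kappa,a)$. For small $r$ we get $\omega(r/2)\le2^{-b}\omega(r)$, and so $\omega(r)\le Cr^b$. The right side of \eqref{eq:boot} is then integrable at $0$, and $u$ is bounded.
\end{proof}

\begin{theorem}\label{thm:gs}
Under \eqref{g1}-\eqref{g4}, $I$ attains its infimum on $\CS$. If \eqref{eq:V} holds, every element of $\CS$ is positive.
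\end{theorem}

\begin{proof}
The set $\CS=\CR$ is not empty, and $I=K/N$ on it. Lemma \ref{lem:comp}, applied to a minimizing sequence, gives a minimizer. Positivity was proved above for all elements of $\CR$.
\end{proof}

\section{The positive mass case}\label{se:pos}

No function space adapted to $g$ was used in Section \ref{se:zero}, so this case needs no separate construction.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By \eqref{g2'}, $-Cs^{\ell-1}\le g(s)\le-cs^{\ell-1}$ for small $s>0$. The upper bound gives \eqref{g2}. The lower bound and $\ell\ge p$ give $\Gamma(s)\le Cs^p$ near $0$, hence \eqref{eq:V}. So Theorem \ref{thm:zero} applies.
\end{proof}

The energy space used in \cite{PW} for this case is the completion $\CH\subset\CH_0$ of $C_0^\infty(\RN)$ in the norm $\|\nabla u\|_p+\|\nabla u\|_q+\|u\|_\ell$.

\begin{theorem}\label{thm:gspos}
Under \eqref{g1}, \eqref{g2'}, \eqref{g3} and \eqref{g4}, we have $\CS\subset\CH$. In particular, $I$ attains its infimum on the set of nontrivial radial solutions in $\CH$.
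\end{theorem}

\begin{proof}
Let $u\in\CS$. Outside a ball, $u^\ell\le C|G(u)|$, so $u\in L^\ell(\RN)$ by Lemma \ref{lem:poh}. Hence $(u-\varepsilon)_+\to u$ also in the norm of $\CH$. The last assertion follows from Theorem \ref{thm:gs}.
\end{proof}

\section{The approximation of order $k$}\label{se:appr}

Keeping $k\ge2$ terms in the expansion of the Born-Infeld operator $\mathrm{div}\big(\nabla u/\sqrt{1-2\beta|\nabla u|^2}\big)$ leads to
\begin{equation}\label{eq:BI}
-\sum_{i=1}^k\beta_i\Delta_{2i}u=g(u)\ \hbox{ in }\RN,\qquad u(x)\to0\ \hbox{ as }|x|\to+\infty,
\end{equation}
with $\beta_i=\frac{(2i-3)!!}{(i-1)!}\beta^{i-1}$. The next statement contains \cite[Theorem 4.1 and Corollary 4.2]{PW}.

\begin{theorem}
Let $\beta_1,\dots,\beta_k>0$, $p=2$ and $q=2k$. Assume \eqref{g1}, \eqref{g3}, \eqref{g4} and one of \eqref{g2}, \eqref{g2'}. Then \eqref{eq:BI} has a nontrivial radial solution $u\ge0$ in $C^{1,1/2}_{\rm loc}(\RN)\cap L^\infty(\RN)$ which minimizes $I$ on $\CS$. It is positive under \eqref{eq:V}, and in particular under \eqref{g2'}. If $2k\ge N$, this gives a positive radial ground state for $g(s)=s_+^{\alpha-1}$ and every $\alpha>\frac{2N}{N-2}$.
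\end{theorem}

\begin{proof}
The equation is \eqref{eq:sum} with $p_i=2i$, so Sections \ref{se:zero} and \ref{se:pos} apply as they stand. For the pure power, take $q^*>\max\{\alpha,2k\}$ and note that $\Gamma\equiv0$.
\end{proof}

\appendix
\section{}

We recall the form of the Mountain Pass Theorem used in Lemma \ref{lem:ball}.

\begin{theorem}[Ambrosetti-Rabinowitz \cite{AR}]\label{thm:MP}
Let $Y$ be a Banach space and $J\in C^1(Y,\R)$. Suppose that every sequence $y_j$ with $J(y_j)$ bounded and $J'(y_j)\to0$ has a convergent subsequence. Suppose also that $J(0)=0$, and that there are $e\in Y$ and $0<\rho<\|e\|$ with $J(e)\le0$ and $\inf_{\|y\|=\rho}J(y)>0$. Then the infimum, over continuous paths from $0$ to $e$, of the maximum of $J$ along the path is a positive critical value of $J$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Al} C.O. Alves, \emph{A global minimization trick to solve some classes of Berestycki-Lions type problems}, arXiv:1907.05952.

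\bibitem{AR} A. Ambrosetti, P.H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{Am} V. Ambrosio, \emph{Nonlinear scalar field $(p_1,p_2)$-Laplacian equations in $\RN$: existence and multiplicity}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{ADP} A. Azzollini, P. d'Avenia, A. Pomponio, \emph{Quasilinear elliptic equations in $\RN$ via variational methods and Orlicz-Sobolev embeddings}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 197--213.

\bibitem{BLloc} H. Berestycki, P.-L. Lions, \emph{Une m\'ethode locale pour l'existence de solutions positives de probl\`emes semi-lin\'eaires elliptiques dans $\RN$}, J. Analyse Math. \textbf{38} (1980), 144--187.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

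\bibitem{FLS} B. Franchi, E. Lanconelli, J. Serrin, \emph{Existence and uniqueness of nonnegative solutions of quasilinear equations in $\R^n$}, Adv. Math. \textbf{118} (1996), 177--243.

\bibitem{HIT} J. Hirata, N. Ikoma, K. Tanaka, \emph{Nonlinear scalar field equations in $\RN$: mountain pass and symmetric mountain pass approaches}, Topol. Methods Nonlinear Anal. \textbf{35} (2010), 253--276.

\bibitem{J97} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. \textbf{28} (1997), 1633--1659.

\bibitem{J99} L. Jeanjean, \emph{On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\RN$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

\bibitem{MP} J. Mederski, A. Pomponio, \emph{Born-Infeld problem with general nonlinearity}, J. Differential Equations \textbf{370} (2023); arXiv:2109.10155.

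\bibitem{PW} A. Pomponio, T. Watanabe, \emph{Some quasilinear elliptic equations involving multiple $p$-Laplacians}, Indiana Univ. Math. J. \textbf{67} (2018), 2199--2224; arXiv:1612.04533.

\bibitem{PS} P. Pucci, J. Serrin, \emph{The strong maximum principle revisited}, J. Differential Equations \textbf{196} (2004), 1--66.

\bibitem{MNS} E. Souto de Medeiros, A. Ara\'ujo do Nascimento, G. Siciliano, \emph{On a zero-mass $(p,q)$-Laplacian equation involving subcritical and supercritical growth in $\RN$}, arXiv:2607.07104.

\bibitem{St} W.A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{V} J.L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\end{thebibliography}

\end{document}
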